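\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\NG}{\mathrm{NG}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Pseudorandom graphs without dense spots]{The Erd\H{o}s--Simonovits theorem in pseudorandom graphs without dense spots}
\author{Claude}
\date{Autonomous unpublished manuscript}

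\begin{document}

\begin{abstract}
  Let $G$ be an $n$-vertex graph with density $p=o(1)$ and second eigenvalue $\lambda$.
  The spectral analogues of the theorems of Tur\'an and of Erd\H{o}s and Simonovits for $K_{r+1}$-free subgraphs of $G$ assume $\lambda \le p^{r}n$ or more, and in general the exponent has to grow linearly with $r$.
  We show that this growth is caused entirely by dense spots.
  If no two large vertex sets span a density that is polynomially larger than $p$, then the single condition $\lambda\le p^{2+\eps}n$ implies the sparse counting lemma and the stability theorem for every fixed graph $H$.
  We also show that an exponent independent of $\Delta$ suffices for all $H$ of maximum degree $\Delta$ when no set of at most $(1+\eps)\Delta+O(1)$ vertices has abnormally many common neighbours.
  For large $\Delta$, the latter theorem applies at density $n^{-(1-o(1))/\Delta}$, whereas the known eigenvalue conditions for cliques stop at about $n^{-1/(2\Delta)}$.
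\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $H$ be a graph with $\chi(H)=r+1\ge 3$.
The stability theorem of Erd\H{o}s and Simonovits describes the $H$-free graphs with nearly the maximum number of edges.

\begin{thm}[\cite{Sim68}]\label{thm:stability}
  Every $H$-free graph with $n$ vertices and at least $(1-1/r-o(1))n^2/2$ edges can be made $r$-partite by deleting $o(n^2)$ edges.
\end{thm}

Throughout the paper, $G$ stands for a sequence of graphs, $n$ is the number of vertices of $G$, and $p$ is a parameter that plays the role of its density.
We will say that $G$ is \emph{$H$-stable} if every $H$-free subgraph of $G$ with at least $(1-1/r-o(1))pn^2/2$ edges can be made $r$-partite by deleting $o(pn^2)$ edges.

Conlon and Gowers~\cite{ConGow16} and Samotij~\cite{Sam14} proved that the random graph $G_{n,p}$ is $H$-stable once $p\gg n^{-1/m_2(H)}$, where $m_2(H)$ is the $2$-density of $H$.
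Their theorem is the starting point of the exact results of DeMarco and Kahn~\cite{DeMKah} and of Hoshen and Samotij~\cite{HosSam}, which answer questions going back to Babai, Simonovits, and Spencer~\cite{BabSimSpe90}.
Its known proofs rely on union bounds over exponentially large families, and they do not identify a simple property of $G_{n,p}$ that is responsible for the conclusion.
This work is concerned with the deterministic side of the problem.

\begin{quest}\label{quest:main}
  Which pseudorandomness properties force a sparse graph to be $H$-stable, or even to contain the expected number of copies of $H$?
\end{quest}

The standard measure of pseudorandomness is the spectral norm $\lambda(G)$ of the matrix obtained by subtracting $p$ from every entry of the adjacency matrix of $G$.
When $G$ is $pn$-regular, this is its second largest eigenvalue in absolute value.
The following answer to Question~\ref{quest:main} for cliques combines results of Sudakov, Szab\'o, and Vu and of Conlon, Fox, and Zhao.

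\begin{thm}[\cite{ConFoxZha14, SudSzaVu05}]\label{thm:known}
  If $\lambda(G)=o(p^{r}n)$ and $G$ is $pn$-regular, then its largest $K_{r+1}$-free subgraphs have $(1-1/r+o(1))e(G)$ edges.
  If $\lambda(G)=o(p^{r+1}n)$, then $G$ is $K_{r+1}$-stable.
\end{thm}

The exponents in Theorem~\ref{thm:known} must grow with $r$.
Alon~\cite{Alo94} constructed triangle-free graphs with $\lambda(G)=O(p^2n)$.
Bishnoi, Ihringer, and Pepe~\cite{BisIhrPep20}, improving on Alon and Krivelevich~\cite{AloKri97}, constructed $K_{r+1}$-free graphs with $p=\Theta(n^{-1/r})$ and $\lambda(G)=O(p^{(r+1)/2}n)$; see~\cite{HanIhrVan} for recent work on $K_4$ and~\cite{Con26} for a survey.

Our first theorem shows that all such examples must have the same feature: a large bipartite subgraph whose density is polynomially larger than $p$.
Once such dense spots are excluded, essentially the condition that guarantees one triangle handles every graph $H$.

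\begin{dfn}
  We say that $G$ is \emph{$\delta$-upper-uniform} if
  \[
    e_G(X,Y)\le p^{1-\delta}|X||Y|
    \qquad\text{for all $X,Y\subseteq V(G)$ with $|X|,|Y|\ge p^{1/\delta}n$.}
  \]
\end{dfn}

This is the hypothesis of the sparse regularity lemma of Kohayakawa and R\"odl (see~\cite{Koh97}), with both of its parameters taken to be powers of $p$.
It is one-sided and crude.
For example, by H\"older's inequality, it holds whenever there are at most $p^{s^2-s}n^{2s}$ homomorphisms from $K_{s,s}$ to $G$ for some $s\ge 3/\delta^2$.
We will derive from it the following general form of the transference principle, in which $N(H,F)$ denotes the number of labelled copies of $H$ in $F$.

\begin{dfn}\label{dfn:transfer}
  We say that $G$ \emph{transfers} $H$ if $e_G(X,Y)=p|X||Y|+o(pn^2)$ for all $X,Y\subseteq V(G)$ and, for every $F\subseteq G$, there is a graph $F^*$ with the same vertex set such that
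  \begin{enumerate}[label=(\roman*)]
  \item
    $e_F(X,Y)=p\cdot e_{F^*}(X,Y)+o(pn^2)$ for all $X,Y\subseteq V(G)$, and
  \item
    $N(H,F)=p^{e_H}\cdot N(H,F^*)+o(p^{e_H}n^{v_H})$.
  \end{enumerate}
\end{dfn}

If $G$ transfers $H$, then $N(H,G)=(1+o(1))p^{e_H}n^{v_H}$.
If, moreover, $\chi(H)=r+1\ge3$, then $G$ is $H$-stable and its largest $H$-free subgraphs have $(1-1/r+o(1))e(G)$ edges, see Proposition~\ref{prop:consequences}.
Here is our first main result.

\begin{thm}\label{thm:main}
  For every graph $H$ and every $\eps>0$, there is a $\delta>0$ such that the following holds.
  If $p=o(1)$, the graph $G$ is $\delta$-upper-uniform, and
  \begin{equation}\label{eq:main}
    \lambda(G)\le p^{2+\eps}n,
  \end{equation}
  then $G$ transfers $H$.
  If $H$ is triangle-free, then $\lambda(G)\le p^{1+\eps}n$ suffices.
\end{thm}

The graphs of~\cite{BisIhrPep20} show that upper uniformity cannot be omitted.
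Nor can~\eqref{eq:main} be relaxed to $\lambda(G)=o(pn)$.
Indeed, Sah, Sawhney, Tidor, and Zhao~\cite{SahSawTidZha21} found graphs with $\lambda(G)=o(pn)$ that have the expected number of copies of every complete bipartite graph but the wrong number of triangles.

A nonempty $\delta$-upper-uniform graph has $p>n^{-\delta}$, so Theorem~\ref{thm:main} says nothing about very sparse graphs.
Our second theorem addresses the density.
Following Kohayakawa, R\"odl, and Sissokho~\cite{KohRodSis04}, we call $G$ \emph{$D$-bounded} if, for each $i\le D$, every $i$ distinct vertices of $G$ have $O(p^in)$ common neighbours.

\begin{thm}\label{thm:bounded}
  For every $\eps>0$, there is a constant $C$ such that the following holds for every $\Delta$.
  If $p=o(1)$, the graph $G$ is $D$-bounded for some integer $D\ge(1+\eps)\Delta+C$, and
  \[
    \lambda(G)\le p^{C}n,
  \]
  then $G$ transfers every graph with maximum degree at most $\Delta$.
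\end{thm}

We stress that $C$ does not depend on $\Delta$.
Since $\lambda(G)=\Omega(\sqrt{pn})$, the two parts of Theorem~\ref{thm:known} can only apply when $p\gg n^{-1/(2r-1)}$ and $p\gg n^{-1/(2r+1)}$, respectively.
For large $r$, Theorem~\ref{thm:bounded} reaches $p=n^{-(1-o(1))/r}$, which is asymptotically the exponent of the $K_{r+1}$-free graphs of~\cite{BisIhrPep20}.

There are explicit graphs that satisfy the hypotheses at this density, namely, the projective norm graphs $\NG(q,t)$ of Alon, R\'onyai, and Szab\'o~\cite{AloRonSza99}, for which $p=\Theta(n^{-1/t})$.
The expander mixing lemma counts their subgraphs of maximum degree less than $(t+1)/2$, and Bayer, M\'esz\'aros, R\'onyai, and Szab\'o~\cite{BayMesRonSza} counted their $3$-degenerate subgraphs.
We nearly double the former range.

\begin{cor}\label{cor:norm}
  For every $\eps>0$ and every sufficiently large $t$, the graphs $\NG(q,t)$, where $q$ ranges over odd prime powers, transfer every graph with maximum degree at most $(1-\eps)t$.
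\end{cor}

Let us also say what we do not prove.
We do not know whether the exponent $2$ in~\eqref{eq:main} can be lowered for upper-uniform graphs when $H$ contains a triangle.
We do not determine the best exponents in Theorem~\ref{thm:known}, which makes no assumption on dense spots.
Finally, no exact statement in the spirit of~\cite{DeMKah, HosSam} can follow from hypotheses like ours, as they are insensitive to adding to $G$ a bounded $H$-free component with large chromatic number.

\subsection{Related work}

The problem of counting subgraphs of sparse quasirandom graphs with the help of crude upper bounds goes back to Chung and Graham~\cite{ChuGra02}.
The closest predecessor of Theorem~\ref{thm:bounded} is the theorem of Kohayakawa, R\"odl, and Sissokho~\cite{KohRodSis04}.
It counts every \emph{triangle-free} graph with maximum degree $\Delta$ in a $\Delta$-bounded graph with $p\gg n^{-1/\Delta}$ in which almost all pairs of vertices have the expected codegree.
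A Tur\'an theorem for triangle-free $H$ in jumbled graphs, with an exponent that grows with $H$, was proved in~\cite{KohRodSchSisSko07}.

Bollob\'as and Riordan~\cite{BolRio09} conjectured that, for sparse graphs whose normalised subgraph counts are bounded, these counts are controlled by the cut metric.
This was refuted in~\cite{SahSawTidZha21}.
Theorem~\ref{thm:counting} below is a substitute that holds for all $H$: in upper-uniform graphs, subgraph counts are controlled by the Schatten $3$-norm, up to an arbitrarily small power of $p$.
Schatten norms were used to count cycles in sparse graphs by Pascadi~\cite{Pas}.

Filmus, Hatami, Hosseini, and Kelman~\cite{FilHatHosKel}, building on work of Kelley and Meka~\cite{KelMek23} and of Kelley, Lovett, and Meka~\cite{KelLovMek24}, proved a counting lemma for all $H$ in almost regular graphs in which no two sets of relative size $\exp(-O(\log^2(1/p)))$ span density above $(1+\delta)p$.
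That hypothesis can only be met when $p\ge\exp(-O(\sqrt{\log n}))$.
We allow polynomially small $p$ and polynomially large excess density, and we ask for a spectral gap in return.

\subsection{Notation}

We write $e_G(X,Y)$ for the number of pairs in $X\times Y$ that are edges of $G$.
Implicit constants may depend on all fixed graphs and parameters, but not on $n$ or $p$.

All measure spaces have finitely many points, and their total measure need not be one.
We denote all measures by $\mu$ and the $L^2$-norm of a function of one variable by $\|\cdot\|$.
A \emph{kernel} is a function $P\colon\Omega\times X\to\RR$.
We identify it with the integral operator $L^2(X)\to L^2(\Omega)$ that it defines, and juxtaposition of kernels means composition of operators.
The transposed kernel is $P^*$, and the rows of $P$ are the functions $P_\omega\coloneqq P(\omega,\cdot)\in L^2(X)$.
We write $\|P\|_s$ for the norm of $P$ in $L^s(\Omega\times X)$ and $\langle P,P'\rangle=\tr(P^*P')$ for the inner product in $L^2(\Omega\times X)$.
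The \emph{cut norm} $\|P\|_\square$ is the maximum of $|\langle f,Pg\rangle|$ over all functions $f$ and $g$ with values in $[0,1]$.

The set $V\coloneqq V(G)$ carries the uniform probability measure.
If each edge $uv$ of a graph $J$ is labelled with a symmetric kernel $W_{uv}$ on $V$, the \emph{density} of the labelled graph is
\[
  \int_{V^{V(J)}}\prod_{uv\in J}W_{uv}(x_u,x_v)\,dx.
\]
When all labels are equal to $W$, we denote it by $t(J,W)$, and $t_{\inj}(J,W)$ is the contribution of the injective maps $x$.
Finally, we set
\[
  A\coloneqq p^{-1}\1_G\qquad\text{and}\qquad B\coloneqq A-1,
\]
so that $\|B\|_\square\le\|B\|_\op=\lambda(G)/(pn)$ and $N(J,G)=t_{\inj}(J,A)\cdot p^{e_J}n^{v_J}$.

\section{Outline of the proof}

The main task is to show that $t(J,A)=1+o(1)$ for a given graph $J$.
Deleting the edges of $J$ one at a time, it is enough to show that $t(J,A)-t(J\setminus ab,A)=o(1)$ for an edge $ab$.
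Let $\Omega$ be the space of placements of the vertices other than $a$ and $b$, weighted by the edges among them.
The difference equals
\begin{equation}\label{eq:trilinear}
  \int_\Omega\int_V\int_V P(\omega,x)B(x,y)Q(\omega,y)\,dx\,dy\,d\omega=\langle Q,PB\rangle,
\end{equation}
where $P$ and $Q$ collect the remaining edges at $a$ and at $b$, respectively.
The usual argument bounds the inner integral by $\|B\|_\op\|P_\omega\|\|Q_\omega\|$ for each $\omega$ separately.
This loses a factor of $p^{-1/2}$ for each edge at $a$ or $b$, which is where the growing exponents come from.

We do not fix $\omega$.
Instead, we regard~\eqref{eq:trilinear} as the trace of a product of three operators and bound it by the product of their Schatten $3$-norms.
Upper bounds on subgraph counts give direct control of the sum of the fourth powers of the singular values of $P$.
The key point, Lemma~\ref{lemma:cubes}, is that they also control the sum of the cubes, at the cost of an arbitrarily small power of $\|P\|_\infty$.
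Thus only the Schatten $3$-norm of $B$ has to be small, and this is what~\eqref{eq:main} guarantees.
We carry this out in Section~\ref{sec:upper-uniform}.

In the setting of Theorem~\ref{thm:bounded}, the subgraph counts needed in Lemma~\ref{lemma:cubes} are dominated by degenerate terms, and we argue differently.
We split the neighbours of $a$ and $b$ into $O(1/\eps)$ blocks and embed one block at a time.
Each block shrinks the sets of candidates for $a$ and $b$, and we show that the exponent of $p$ in the cut norm of $B$ between these sets drops only by a constant factor, however large the block is.
The tool for this is Lemma~\ref{lemma:inheritance}, which is proved and applied in Section~\ref{sec:bounded}.

In Section~\ref{sec:subgraphs}, we pass from subgraph counts in $G$ to subgraph counts in an arbitrary $F\subseteq G$.
The relative counting lemma of Conlon, Fox, and Zhao~\cite{ConFoxZha15} does this using counts of graphs with maximum degree $2\Delta$, which Theorem~\ref{thm:bounded} cannot afford.
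We show that maximum degree $\Delta+3$ is enough.
The pieces are assembled in Section~\ref{sec:proof}.

\section{Tools and preliminaries}

\subsection{Schatten norms}

The Schatten norm $\|T\|_{S_s}$ of an operator $T$ is the $\ell^s$-norm of its sequence of singular values; in particular, $\|T\|_{S_2}=\|T\|_2$.
We will use two standard instances of H\"older's inequality for these norms:
\begin{equation}\label{eq:Holder}
  |\tr(T_1T_2T_3)|\le\|T_1\|_{S_3}\|T_2\|_{S_3}\|T_3\|_{S_3}
  \qquad\text{and}\qquad
  \|T_1T_2\|_2\le\|T_1\|_{S_4}\|T_2\|_{S_4}.
\end{equation}
From now on, $\ell$ is a positive even integer and $\ell'\coloneqq\ell/(\ell-1)$.
Every kernel $P$ satisfies
\begin{equation}\label{eq:interpolation}
  \|P\|_{\ell'}\le\|P\|_\infty^{1/\ell}\,\|P\|_1^{1/\ell'}.
\end{equation}

\subsection{A tensor-power inequality}

For a kernel $P\colon\Omega\times X\to\RR$, define
\[
  M_\ell(P)\coloneqq\left(\int_\Omega\int_\Omega\langle P_\omega,P_{\omega'}\rangle^\ell\,d\omega\,d\omega'\right)^{\frac1{2\ell}}
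  =\left\|\int_\Omega P_\omega^{\otimes\ell}\,d\omega\right\|^{1/\ell},
\]
where the last norm is that of $L^2(X^\ell)$.
Note that $M_2(P)=\|P\|_{S_4}$ and that $M_\ell(P)\le M_\ell(\bar P)$ whenever $|P|\le\bar P$ pointwise.

When $T$ is the identity, the next lemma is the decoupling inequality of Kelley, Lovett, and Meka~\cite{KelLovMek24}.
For convolution operators, it is a form of the Hardy--Littlewood majorant property of even exponents, which also plays a role in~\cite{KelMek23}.

\begin{lemma}\label{lemma:tensor}
  For all kernels $P\colon\Omega\times X\to\RR$ and $Q\colon\Omega'\times Y\to\RR$ and every operator $T\colon L^2(Y)\to L^2(X)$,
  \[
    \|PTQ^*\|_\ell\le\|T\|_\op\,M_\ell(P)\,M_\ell(Q).
  \]
\end{lemma}
\begin{proof}
  We have $(PTQ^*)(\omega,\omega')=\langle P_\omega,TQ_{\omega'}\rangle$.
  As $\ell$ is even,
  \[
    \|PTQ^*\|_\ell^\ell=\left\langle\int_\Omega P_\omega^{\otimes\ell}\,d\omega,\;T^{\otimes\ell}\int_{\Omega'}Q_{\omega'}^{\otimes\ell}\,d\omega'\right\rangle.
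  \]
  The assertion follows from the Cauchy--Schwarz inequality, since $\|T^{\otimes\ell}\|_\op=\|T\|_\op^\ell$.
\end{proof}

\begin{lemma}\label{lemma:cubes}
  Every kernel $P\colon\Omega\times X\to\RR$ satisfies
  \[
    \|P\|_{S_3}^3\le\|P\|_{\ell'}\,M_\ell(P)\,M_\ell(P^*).
  \]
\end{lemma}
\begin{proof}
  Let $P(\omega,x)=\sum_i\sigma_iu_i(\omega)v_i(x)$ be a singular value decomposition of $P$ and define $T(x,\omega)\coloneqq\sum_iv_i(x)u_i(\omega)$.
  Then $\|T\|_\op\le1$ and $(PTP)(\omega,x)=\sum_i\sigma_i^2u_i(\omega)v_i(x)$.
  Hence
  \[
    \sum_i\sigma_i^3=\langle P,PTP\rangle\le\|P\|_{\ell'}\|PTP\|_\ell,
  \]
  and it remains to apply Lemma~\ref{lemma:tensor} with $Q=P^*$.
\end{proof}

\subsection{Dense models}

We will need two results of Conlon, Fox, and Zhao.
The first is a consequence of their sparse weak regularity lemma, and the second is the case of the $4$-cycle in their relative counting lemma.
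In both, all kernels are symmetric kernels on $V$.

\begin{thm}[\cite{ConFoxZha15}]\label{thm:dense-model}
  If $0\le f\le\nu$ and $\|\nu-1\|_\square=o(1)$, then there is a kernel $g$ with $0\le g\le1$ and $\|f-g\|_\square=o(1)$.
\end{thm}

\begin{thm}[\cite{ConFoxZha15}]\label{thm:C4}
  Suppose that $t(J,\nu)=1+o(1)$ for every $J\subseteq K_{4,4}$.
  If $0\le f_i\le\nu$, $0\le g_i\le1$, and $\|f_i-g_i\|_\square=o(1)$ for each $i\in\{1,2,3,4\}$, then
  \[
    \tr(f_1f_2f_3f_4)=\tr(g_1g_2g_3g_4)+o(1).
  \]
\end{thm}

\section{Upper-uniform case}\label{sec:upper-uniform}

Call a symmetric kernel $W\colon V\times V\to[0,1/p]$ \emph{$\delta$-upper-uniform} if $\langle\1_X,W\1_Y\rangle\le p^{-\delta}\mu(X)\mu(Y)$ whenever $\mu(X),\mu(Y)\ge p^{1/\delta}$.
The constant kernel $1$ has this property, and $A$ has it if and only if $G$ is $\delta$-upper-uniform.
The property becomes stronger as $\delta$ decreases.
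In this section, we prove the following counting lemma.

\begin{thm}\label{thm:counting}
  For every graph $J$ and every $\gamma>0$, there is a $\delta>0$ such that, for all $p\in(0,1]$ and all $\delta$-upper-uniform kernels $W$ and $W'$,
  \[
    |t(J,W)-t(J,W')|\le e_J\,8^{e_J}\cdot p^{-\gamma}\cdot\|W-W'\|_{S_3}.
  \]
  If $J$ is triangle-free, then the same holds with $\|W-W'\|_\op$ in place of $\|W-W'\|_{S_3}$.
\end{thm}

We begin with a simple upper bound on densities; a similar statement appears in~\cite{FilHatHosKel}.

\begin{lemma}\label{lemma:upper}
  If a graph with $e\le1/\delta$ edges is labelled with $\delta$-upper-uniform kernels, then its density is at most $(2p^{-\delta})^e$.
\end{lemma}
\begin{proof}
  If $W$ is $\delta$-upper-uniform and $f,g\colon V\to[0,1]$, then
  \begin{equation}\label{eq:upper}
    \langle f,Wg\rangle\le p^{-\delta}\int f\int g+p^{1/\delta-1}.
  \end{equation}
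  Indeed, by bilinearity, we may assume that $f$ and $g$ are indicators of sets.
  If both sets have measure at least $p^{1/\delta}$, the left-hand side is at most the first term, and otherwise it is at most the second.

  We now use induction on $e$, the case $e=0$ being trivial.
  Choose an edge and fix the images of all vertices other than its endpoints $x$ and $y$.
  The product of the labels of the other $e-1$ edges has the form $p^{-(e-1)}f(x)g(y)$ with $f,g\colon V\to[0,1]$.
  By~\eqref{eq:upper} and the inductive assumption, the density is at most
  \[
    p^{-\delta}(2p^{-\delta})^{e-1}+p^{1/\delta-e}\le(2p^{-\delta})^e.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
  We may assume that $e\coloneqq e_J\ge1$.
  Let $\ell\ge3e/\gamma$ be even and set
  \[
    \delta\coloneqq\frac1{2\ell e}\qquad\text{and}\qquad\Lambda\coloneqq(2p^{-\delta})^e=2^ep^{-1/(2\ell)}.
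  \]
  Let $T\coloneqq W-W'$.
  Changing the labels from $W$ to $W'$ one edge at a time, we write $t(J,W)-t(J,W')$ as a sum of $e$ densities of $J$.
  In each of them, one edge $ab$ is labelled $T$ and every other edge $uv$ has a label $W_{uv}\in\{W,W'\}$.
  Let $\tau$ be one of these densities.

  Let $\Omega\coloneqq V^{V(J)\setminus\{a,b\}}$, equipped with the measure whose density with respect to the uniform measure is $w(\omega)\coloneqq\prod_{uv\in J-a-b}W_{uv}(\omega_u,\omega_v)$.
  Define
  \begin{equation}\label{eq:PQ}
    P(\omega,x)\coloneqq\prod_{u\in N_J(a)\setminus\{b\}}W_{ua}(\omega_u,x)
    \quad\text{and}\quad
    Q(\omega,y)\coloneqq\prod_{u\in N_J(b)\setminus\{a\}}W_{ub}(\omega_u,y),
  \end{equation}
  so that $\tau=\tr(Q^*PT)$.

  The quantity $M_\ell(P)^{2\ell}$ is the density of the labelled graph that consists of two copies of $J-a-b$ and $\ell$ copies of $a$, where each copy of $a$ is joined to each copy of $J-a-b$ as in $J$.
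  The same is true of $M_\ell(P^*)^{2\ell}$, with $\ell$ copies of $J-a-b$ and two copies of $a$.
  Both graphs have at most $2\ell e$ edges, so Lemma~\ref{lemma:upper} gives $M_\ell(P),M_\ell(P^*)\le\Lambda$.
  Further, $\|P\|_1$ is a density of $J-b$, so $\|P\|_{\ell'}\le p^{-e/\ell}\Lambda$ by~\eqref{eq:interpolation}.
  By Lemma~\ref{lemma:cubes},
  \[
    \|P\|_{S_3}\le p^{-e/(3\ell)}\Lambda.
  \]
  The same bound holds for $Q$, and~\eqref{eq:Holder} yields
  \[
    |\tau|\le p^{-2e/(3\ell)}\Lambda^2\,\|T\|_{S_3}\le4^ep^{-\gamma}\,\|T\|_{S_3}.
  \]

  Suppose now that $J$ is triangle-free, so that the sets $U_a\coloneqq N_J(a)\setminus\{b\}$ and $U_b\coloneqq N_J(b)\setminus\{a\}$ are disjoint.
  This time, we regard~\eqref{eq:PQ} as defining kernels on $V^{U_a}\times V$ and $V^{U_b}\times V$, with uniform measures.
  Let $\tilde w$ be the kernel on $V^{U_a}\times V^{U_b}$ obtained by integrating $w$ over all other coordinates.
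  As before, $M_\ell(P),M_\ell(Q)\le\Lambda$ and $\|\tilde w\|_{\ell'}\le p^{-e/\ell}\Lambda$.
  By Lemma~\ref{lemma:tensor},
  \[
    |\tau|=|\langle\tilde w,PTQ^*\rangle|\le\|\tilde w\|_{\ell'}\|PTQ^*\|_\ell\le p^{-e/\ell}\Lambda^3\,\|T\|_\op\le8^ep^{-\gamma}\,\|T\|_\op.\qedhere
  \]
\end{proof}

\section{Bounded-codegree case}\label{sec:bounded}

The aim of this section is to prove the following statement.

\begin{prop}\label{prop:bounded}
  For every $\eps>0$, there is a $C_0$ such that the following holds for every $\Delta$.
  If $p=o(1)$, the graph $G$ is $D$-bounded for some integer $D\ge(1+\eps)\Delta+C_0$, and $\lambda(G)\le p^{C_0}n$, then every graph $J$ with maximum degree at most $\Delta$ satisfies
  \[
    t_\inj(J,A)=1+o(1)\qquad\text{and}\qquad t(J,A)=1+o(1).
  \]
\end{prop}

\subsection{An inheritance lemma}

We first bound the expression~\eqref{eq:trilinear} without using $M_\ell(P^*)$ or $M_\ell(Q^*)$.
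To this end, we split the middle kernel, in the manner of Frieze and Kannan~\cite{FriKan99}, into pieces that are constant on sets of columns and a remainder in which almost all pairs of columns are almost orthogonal.

\begin{lemma}\label{lemma:inheritance}
  Let $R\ge2$ and suppose that kernels $P\colon\Omega\times X\to\RR$, $Q\colon\Omega\times Y\to\RR$, and $T\colon X\times Y\to\RR$ satisfy:
  \begin{enumerate}[label=(\alph*)]
  \item\label{item:T}
    $\mu(X)$, $\mu(Y)$, $\|T\|_\infty$, and $\|T\|_2$ are at most $R$;
  \item\label{item:P}
    $M_2(P)$, $M_\ell(P)$, and $\|Q\|_{\ell'}$ are at most $R$;
  \item\label{item:PQ}
    $\|(P^*Q)(\cdot,y)\|\le R$ for every $y\in Y$;
  \item\label{item:Q}
    $\|Q\1_Z\|\le R\mu(Z)$ for every $Z\subseteq Y$ with $\mu(Z)\ge R^{-16\ell}$.
  \end{enumerate}
  If $\|T\|_\square\le R^{-71}$, then $|\langle Q,PT\rangle|\le3/R$.
\end{lemma}
\begin{proof}
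  We have $\|T\|_{S_4}^4=\int T(x,y)T(x,y')T(x',y)T(x',y')$.
  Integrating over $x$ and $y$ first, and splitting $T(\cdot,y')$ and $T(x',\cdot)$ into positive and negative parts, we get
  \[
    \|T\|_{S_4}^4\le4\|T\|_\infty^3\,\mu(X)\mu(Y)\,\|T\|_\square\le R^{-64}.
  \]
  Thus, by~\eqref{eq:Holder} and~\ref{item:P},
  \begin{equation}\label{eq:PT}
    \|PT\|_2\le M_2(P)\,\|T\|_{S_4}\le R^{-15}.
  \end{equation}

  Let $T_0\coloneqq T$ and suppose that $T_{i-1}$ has been defined.
  If there is a set $Z_i\subseteq Y$ with $\mu(Z_i)\ge R^{-16\ell}$ such that the average column
  \[
    g_i\coloneqq\frac1{\mu(Z_i)}\int_{Z_i}T_{i-1}(\cdot,y)\,dy
  \]
  has $\|g_i\|>R^{-12}$, then let $T_i(x,y)\coloneqq T_{i-1}(x,y)-g_i(x)\1_{Z_i}(y)$; otherwise, stop.
  For every operator $S$ with domain $L^2(X)$, the vector $Sg_i$ is the average of the columns of $ST_{i-1}$ over $Z_i$, and therefore
  \[
    \|ST_{i-1}\|_2^2=\|ST_i\|_2^2+\mu(Z_i)\|Sg_i\|^2.
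  \]
  Taking $S$ to be the identity, we see that the process stops, with a kernel $T'$ such that $\|T'\|_2\le R$, and we obtain the first of the inequalities
  \begin{equation}\label{eq:Bessel}
    \sum_i\mu(Z_i)\le R^{26}\qquad\text{and}\qquad\sum_i\mu(Z_i)\|Pg_i\|^2\le R^{-30}.
  \end{equation}
  The second follows from~\eqref{eq:PT} by taking $S=P$.

  Write $h_y\coloneqq T'(\cdot,y)$ and let $Y_0\coloneqq\{y\in Y:\|h_y\|\le R^4\}$.
  Let $T''$ be obtained from $T'$ by replacing with zero all columns outside of $Y_0$.
  We bound the contributions of $T-T'$, $T'-T''$, and $T''$ separately.

  First, by~\ref{item:Q}, the Cauchy--Schwarz inequality, and~\eqref{eq:Bessel},
  \[
    |\langle Q,P(T-T')\rangle|\le\sum_i|\langle Q\1_{Z_i},Pg_i\rangle|\le R\sum_i\mu(Z_i)\|Pg_i\|\le R\cdot R^{13}\cdot R^{-15}=\frac1R.
  \]
  Second, by~\ref{item:PQ},
  \[
    |\langle Q,P(T'-T'')\rangle|=|\langle P^*Q,T'-T''\rangle|\le R\int_{Y\setminus Y_0}\|h_y\|\,dy\le\frac{R\,\|T'\|_2^2}{R^4}\le\frac1R.
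  \]
  Third, fix $y'\in Y_0$ and let $Z\coloneqq\{y:\langle h_y,h_{y'}\rangle>R^{-8}\}$.
  If $\mu(Z)>0$, then the average of $h_y$ over $Z$ has norm larger than $R^{-8}/R^4=R^{-12}$.
  As the process has stopped, $\mu(Z)<R^{-16\ell}$.
  The same is true of the set where $\langle h_y,h_{y'}\rangle<-R^{-8}$.
  Consequently,
  \[
    M_\ell\big((T'')^*\big)^{2\ell}=\int_{Y_0}\int_{Y_0}\langle h_y,h_{y'}\rangle^\ell\,dy\,dy'\le R^2\cdot R^{-8\ell}+2R\cdot R^{-16\ell}\cdot R^{8\ell}\le R^{-6\ell}.
  \]
  By Lemma~\ref{lemma:tensor}, applied with the identity operator, and~\ref{item:P},
  \[
    |\langle Q,PT''\rangle|\le\|Q\|_{\ell'}\,M_\ell(P)\,M_\ell\big((T'')^*\big)\le R\cdot R\cdot R^{-3}=\frac1R.\qedhere
  \]
\end{proof}

\subsection{Embedding in blocks}

We now turn to the proof of Proposition~\ref{prop:bounded}.
Set
\[
  k\coloneqq\lceil130/\eps\rceil,\qquad C_0\coloneqq66\cdot72^k,\qquad\text{and}\qquad m\coloneqq\lceil2\Delta/k\rceil+72^k,
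\]
so that $\Delta+65m\le D$.
Let $L\ge1$ be a constant such that, for each $i\le D$, every $i$ vertices of $G$ have at most $Lp^in$ common neighbours.
Since $\lambda(G)=o(pn)$, the average degree of $G$ is $(1+o(1))pn$.
In particular, $G$ has an edge, so $\lambda(G)\ge1-p$ and $pn\to\infty$.
Thus some $D$ vertices have a common neighbour, which means that $Lp^Dn\ge1$ and
\begin{equation}\label{eq:n-large}
  1/n=O(p^{\Delta+65m}).
\end{equation}

Fix a graph $J$ with maximum degree at most $\Delta$, an edge $ab\in J$, and a partition $(V_u)_{u\in V(J)}$ of $V$.
Each point of $V_u$ keeps its measure $1/n$, and the image of a vertex $u$ will always range over $V_u$; in particular, distinct vertices of $J$ have distinct images.
All estimates below are uniform over the choice of the partition.
We will repeatedly use the following restatement of $D$-boundedness:
\begin{equation}\label{eq:greedy}
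  \int_{V_u}\prod_{z\in U}A(z,x)\,dx\le L\qquad\text{for every $U\subseteq V$ with $|U|\le D$.}
\end{equation}
In order to bound an integral over several vertices, we order them, assign each edge to its later endpoint, and apply~\eqref{eq:greedy} to the vertices from last to first.
We refer to this as \emph{integrating greedily}.

Split $(N_J(a)\cup N_J(b))\setminus\{a,b\}$ into sets $S_1,\dotsc,S_k$, possibly empty, of size at most $m$ each, and let $U_i\coloneqq S_1\cup\dotsb\cup S_i$.
Let $\Phi_i\coloneqq\prod_{u\in U_i}V_u$, with the product measure weighted by $\prod_{uv\in J[U_i]}A(\varphi_u,\varphi_v)$.
For $\varphi\in\Phi_i$, let $X_\varphi$ and $Y_\varphi$ be the sets $V_a$ and $V_b$ with their measures weighted by
\[
  x\mapsto\prod_{u\in U_i\cap N_J(a)}A(\varphi_u,x)\qquad\text{and}\qquad y\mapsto\prod_{u\in U_i\cap N_J(b)}A(\varphi_u,y),
\]
respectively.
Finally, let $c(\varphi)$ be the cut norm of $B$ as a kernel on $X_\varphi\times Y_\varphi$.
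As $|B|\le A+1$, integrating greedily gives
\begin{equation}\label{eq:trivial}
  \mu(\Phi_i),\ \mu(X_\varphi),\ \mu(Y_\varphi)=O(1)\qquad\text{and}\qquad c(\varphi)\le\int_{X_\varphi\times Y_\varphi}|B|=O(1).
\end{equation}

\begin{claim}\label{claim:blocks}
  For every $i\in\{0,\dotsc,k\}$, we have $\int_{\Phi_i}c(\varphi)\,d\varphi=O\big(p^{72^{k-i}}\big)$.
\end{claim}
\begin{proof}
  The space $\Phi_0$ is a single point, at which $c\le\|B\|_\square\le p^{C_0-1}$.
  Suppose that the claim holds for some $i<k$ and write $S\coloneqq S_{i+1}$.
  Let $\alpha\coloneqq72^{k-i-1}$ and $R\coloneqq p^{-\alpha}$, and let $\ell$ be the smallest even integer that is at least $2m/\alpha$.
  As $1\le\alpha\le m$, we have $\ell\le4m/\alpha$ and thus
  \begin{equation}\label{eq:parameters}
    \ell\le4m,\qquad p^{-m/\ell}\le R^{1/2},\qquad\text{and}\qquad R^{-16\ell}\ge p^{64m}.
  \end{equation}

  Given $\varphi\in\Phi_i$, let $\Omega_\varphi\coloneqq\prod_{u\in S}V_u$, with the product measure weighted by the product of $A$ over all edges of $J[U_{i+1}]$ that meet $S$.
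  Then $\mu(\Omega_\varphi)=O(1)$ and
  \[
    \int_{\Phi_{i+1}}c=\int_{\Phi_i}\int_{\Omega_\varphi}c(\varphi,\omega)\,d\omega\,d\varphi.
  \]
  We need to show that this is $O(1/R)$.
  By the inductive assumption and Markov's inequality, the set of $\varphi$ with $c(\varphi)>R^{-71}$ has measure $O(1/R)$, so it contributes $O(1/R)$, by~\eqref{eq:trivial}.
  It is therefore enough to prove that the inner integral is at most $3/R$ for every other $\varphi$.

  Fix such a $\varphi$ and drop it from the subscripts.
  Define kernels on $\Omega\times X$ and $\Omega\times Y$ by
  \[
    \bar P(\omega,x)\coloneqq\prod_{u\in S\cap N_J(a)}A(\omega_u,x)\qquad\text{and}\qquad\bar Q(\omega,y)\coloneqq\prod_{u\in S\cap N_J(b)}A(\omega_u,y).
  \]
  For each $\omega$, choose two functions and a sign that attain the cut norm $c(\varphi,\omega)$ and multiply the rows $\bar P_\omega$ and $\bar Q_\omega$ by them.
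  This gives kernels $P$ and $Q$ such that $|P|\le\bar P$, $|Q|\le\bar Q$, and
  \[
    \int_\Omega c(\varphi,\omega)\,d\omega=\langle Q,PB\rangle,
  \]
  where $B$ is viewed as a kernel on $X\times Y$.
  It remains to verify the assumptions of Lemma~\ref{lemma:inheritance} with $T=B$.
  Since $R\ge1/p\to\infty$, every bounded quantity is eventually at most $R$.

  \smallskip
  \noindent
  \textit{Assumption~\ref{item:T}.}
  This follows from~\eqref{eq:trivial}, as $\|B\|_\infty\le1/p$ and $\|B\|_2^2\le\|B\|_\infty\|B\|_1=O(1/p)$.

  \smallskip
  \noindent
  \textit{Assumption~\ref{item:P}.}
  Suppose that $\omega,\omega'\in\Omega$ agree in exactly $j$ coordinates.
  Then $\langle\bar P_\omega,\bar P_{\omega'}\rangle$ is the integral over $x\in V_a$ of a product of at most $\Delta+m$ factors $A(z,x)$, at most $j$ of which repeat another factor.
  By~\eqref{eq:greedy}, it is at most $Lp^{-j}$.
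  Next, for a fixed $\omega$, the set of $\omega'$ that agree with it in $j$ given coordinates has measure $O\big((p^{-\Delta}/n)^j\big)$.
  Indeed, when we integrate greedily, each of these coordinates contributes a factor of at most $p^{-\Delta}/n$.
  Hence, by~\eqref{eq:n-large} and~\eqref{eq:parameters},
  \[
    M_\ell(\bar P)^{2\ell}=O\Big(\sum_{j=0}^m\big(p^{-\Delta-\ell}/n\big)^j\Big)=O(1).
  \]
  In the same way, $M_2(\bar P)=O(1)$.
  Finally, $\|\bar Q\|_\infty\le p^{-m}$ and, integrating greedily, $\|\bar Q\|_1=O(1)$.
  Thus $\|\bar Q\|_{\ell'}=O(R^{1/2})$, by~\eqref{eq:interpolation} and~\eqref{eq:parameters}.

  \smallskip
  \noindent
  \textit{Assumption~\ref{item:PQ}.}
  Integrating greedily over $\omega$, we get $(\bar P^*\bar Q)(x,y)\le L^m$ for all $x$ and $y$.
  Moreover, $\mu(X)=O(1)$.

  \smallskip
  \noindent
  \textit{Assumption~\ref{item:Q}.}
  Integrating greedily over $\omega$, which now involves sets of at most $\Delta+1$ vertices, we get $(\bar Q^*\bar Q)(y,y')\le L^m$ when $y\ne y'$ and $(\bar Q^*\bar Q)(y,y)\le L^mp^{-m}$.
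  Each point of $Y$ has measure at most $p^{-\Delta}/n$, so every $Z\subseteq Y$ satisfies
  \[
    \|\bar Q\1_Z\|^2\le L^m\mu(Z)\left(\mu(Z)+\frac{p^{-\Delta-m}}{n}\right)=L^m\mu(Z)\big(\mu(Z)+O(p^{64m})\big).
  \]
  By~\eqref{eq:parameters}, this is $O(\mu(Z)^2)$ when $\mu(Z)\ge R^{-16\ell}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
  Let $\tau$ be the integral of $B(x_a,x_b)\prod_{uv\in J\setminus ab}A(x_u,x_v)$ over $\prod_uV_u$.
  Fix the images $\varphi$ of the vertices of $U_k$.
  The vertices outside of $U_k\cup\{a,b\}$ are adjacent to neither $a$ nor $b$, and the integral over them is $O(1)$, by~\eqref{eq:greedy}.
  The integral over $x_a$ and $x_b$ is at most $c(\varphi)$ in absolute value.
  Thus $\tau=O(p)$, by Claim~\ref{claim:blocks}.

  Now choose the partition by placing each vertex of $G$ in a uniformly random part, independently.
  A map $V(J)\to V$ belongs to $\prod_uV_u$ with probability $v_J^{-v_J}$ if it is injective, and with probability zero otherwise.
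  Hence
  \[
    t_\inj(J,A)-t_\inj(J\setminus ab,A)=v_J^{v_J}\cdot\mathbb{E}[\tau]=O(p),
  \]
  and $t_\inj(J,A)=1+o(1)$ follows by induction on the number of edges.

  It remains to bound the contribution of the non-injective maps.
  Consider the maps whose fibres form a given partition of $V(J)$ into $v_J-j$ classes, where $j\ge1$.
  Let $J'$ be the subgraph of $J$ induced by a set of representatives of the classes.
  At most $\Delta j$ edges of $J$ lie outside of $J'$, and we bound the label of each of them by $1/p$.
  These maps therefore contribute at most $(p^{-\Delta}/n)^j\cdot t_\inj(J',A)$, which is $o(1)$ by~\eqref{eq:n-large}.
\end{proof}

\section{Counting in subgraphs}\label{sec:subgraphs}

To \emph{duplicate} a vertex of a graph is to add a new vertex with the same neighbourhood.
Let $\cJ(H)$ consist of all subgraphs of $K_{4,4}$ and all subgraphs of the graphs obtained from $H$ by at most three successive duplications.
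A duplication creates no triangle in a triangle-free graph, and it raises the maximum degree by at most one.

\begin{prop}\label{prop:transfer}
  Suppose that $n\to\infty$, that $\|B\|_\square=o(1)$, that $t(J,A)=1+o(1)$ for every $J\in\cJ(H)$, and that $t_\inj(H,A)=1+o(1)$.
  Then $G$ transfers $H$.
\end{prop}
\begin{proof}
  The condition on $e_G(X,Y)$ in Definition~\ref{dfn:transfer} is the same as $\|B\|_\square=o(1)$.
  Given $F\subseteq G$, let $f\coloneqq p^{-1}\1_F$.
  By Theorem~\ref{thm:dense-model}, there is a kernel $g$ with $0\le g\le1$ such that $h\coloneqq f-g$ satisfies $\|h\|_\square=o(1)$.
  Let $\nu\coloneqq(A+1)/2$ and note that $f,g,|h|\le2\nu$.
  As $\cJ(H)$ is closed under taking subgraphs, $t(J,\nu)=1+o(1)$ for every $J\in\cJ(H)$.

  By Theorem~\ref{thm:C4}, applied with $f_i\in\{f/2,g/2\}$ and $g_i=g/2$, each of the sixteen traces in the expansion of $\tr\big((f-g)^4\big)$ equals $\tr(g^4)+o(1)$.
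  The signs cancel, and so
  \begin{equation}\label{eq:C4}
    t(C_4,h)=o(1).
  \end{equation}

  \begin{claim}\label{claim:delete}
    Suppose that duplicating a vertex $v$ of a graph $J$ gives a graph $J^+\in\cJ(H)$.
    Label the edges at $v$ with $\nu$ and the other edges of $J$ with kernels bounded in absolute value by $2\nu$.
    Then deleting $v$ changes the density of $J$ by $o(1)$.
  \end{claim}
  \begin{proof}
    For $x\in V^{V(J)\setminus\{v\}}$, let $\pi(x)\coloneqq\prod_{uu'\in J-v}\nu(x_u,x_{u'})$ and $\kappa(x)\coloneqq\int\prod_{u\in N_J(v)}\nu(x_u,z)\,dz$.
    The change is $O\big(\int\pi|\kappa-1|\big)$.
    By the Cauchy--Schwarz inequality,
    \[
      \left(\int\pi|\kappa-1|\right)^2\le t(J-v,\nu)\cdot\big(t(J^+,\nu)-2t(J,\nu)+t(J-v,\nu)\big)=o(1).\qedhere
    \]
  \end{proof}

  The difference $t(H,f)-t(H,g)$ is a sum of $e_H$ densities of $H$, in each of which one edge $ab$ is labelled $h$ and the other edges are labelled $f$ or $g$.
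  Let $\tau$ be one of these densities.
  Let $\Omega\coloneqq V^{V(H)\setminus\{a,b\}}$, with the measure weighted by the product of $\nu$ over the edges of $H-a-b$.
  For $\omega\in\Omega$, let $X_\omega$ and $Y_\omega$ be copies of $V$ with the measures weighted by $\prod_{u\in N_H(a)\setminus\{b\}}\nu(\omega_u,\cdot)$ and $\prod_{u\in N_H(b)\setminus\{a\}}\nu(\omega_u,\cdot)$, respectively.
  Let $s(\omega)$ be the Schatten $4$-norm of $h$ as a kernel on $X_\omega\times Y_\omega$.
  As $f,g\le2\nu$ and the operator norm is at most the Schatten $4$-norm,
  \[
    |\tau|=O\left(\int_\Omega s(\omega)\sqrt{\mu(X_\omega)\mu(Y_\omega)}\,d\omega\right).
  \]
  By H\"older's inequality, the last integral is at most
  \[
    \left(\int_\Omega s(\omega)^4\,d\omega\right)^{1/4}\cdot t(H\setminus ab,\nu)^{1/2}\cdot t(H-a-b,\nu)^{1/4}.
  \]
  Consider the graph obtained from $H$ by duplicating $a$ and then $b$.
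  Label the $4$-cycle formed by $a$, $b$, and their copies with $h$, and all other edges with $\nu$.
  The density of this labelled graph is $\int_\Omega s^4$.
  Deleting the vertices outside of the $4$-cycle one at a time, we deduce from Claim~\ref{claim:delete} and~\eqref{eq:C4} that $\int_\Omega s^4=o(1)$.
  Hence $t(H,f)=t(H,g)+o(1)$.

  Since $f\le A$, non-injective maps contribute at most $t(H,A)-t_\inj(H,A)=o(1)$ to $t(H,f)$.
  Finally, let $F^*$ contain each pair $xy$ independently with probability $g(x,y)$.
  By Hoeffding's inequality and the union bound, there is an outcome with $\|\1_{F^*}-g\|_\square=o(1)$.
  As both kernels take values in $[0,1]$, we have $|t(H,\1_{F^*})-t(H,g)|\le e_H\|\1_{F^*}-g\|_\square=o(1)$.
  Thus $F^*$ has both properties required by Definition~\ref{dfn:transfer}.
\end{proof}

\section{The proofs}\label{sec:proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
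  Choose $\delta<1/(e_H+1)$ so small that the assertion of Theorem~\ref{thm:counting} holds, with $\gamma\coloneqq\eps/4$, for each of the finitely many graphs in $\cJ(H)$.
  Under either assumption on $\lambda(G)$, we have $\|B\|_\square\le\|B\|_\op\le p^\eps$.
  In particular, $\int A=1+o(1)$ and thus $\|B\|_2^2=O(1/p)$.
  If~\eqref{eq:main} holds, then
  \[
    \|B\|_{S_3}^3\le\|B\|_\op\|B\|_2^2=O(p^\eps),
  \]
  and Theorem~\ref{thm:counting}, applied with $W=A$ and $W'=1$, gives $t(J,A)=1+O(p^{\eps/12})$ for every $J\in\cJ(H)$.
  If $H$ is triangle-free, then so is every $J\in\cJ(H)$, and the same conclusion follows already from $\|B\|_\op\le p^\eps$.

  The two endpoints of an edge of $G$ span density $1>p^{1-\delta}$, so upper uniformity forces $p^{1/\delta}n>1$.
  Thus $n\to\infty$, and non-injective maps contribute $O(p^{-e_H}/n)=o(1)$ to $t(H,A)$.
  The theorem now follows from Proposition~\ref{prop:transfer}.
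\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
  We may assume that $\Delta\ge1$.
  Let $C\coloneqq C_0+3(1+\eps)$, where $C_0$ is given by Proposition~\ref{prop:bounded}.
  If $H$ has maximum degree at most $\Delta$, then every graph in $\cJ(H)$ has maximum degree at most $\Delta+3$.
  By Proposition~\ref{prop:bounded}, applied with $\Delta+3$ in place of $\Delta$, and by~\eqref{eq:n-large}, the assumptions of Proposition~\ref{prop:transfer} are satisfied.
\end{proof}

\subsection{Consequences}

\begin{prop}\label{prop:consequences}
  If $n\to\infty$ and $G$ transfers $H$, then $N(H,G)=(1+o(1))p^{e_H}n^{v_H}$.
  If, moreover, $\chi(H)=r+1\ge3$, then $G$ is $H$-stable and its largest $H$-free subgraphs have $(1-1/r+o(1))e(G)$ edges.
\end{prop}
\begin{proof}
  For $F=G$, the graph $F^*$ from Definition~\ref{dfn:transfer} misses only $o(n^2)$ pairs.
  Thus $N(H,F^*)=(1+o(1))n^{v_H}$, which gives the first assertion.

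  Let $F\subseteq G$ be an $H$-free graph with at least $(1-1/r-o(1))pn^2/2$ edges.
  Then $F^*$ has at least $(1-1/r-o(1))n^2/2$ edges and $o(n^{v_H})$ copies of $H$.
  By the graph removal lemma (see~\cite{ConFox13}), $F^*$ can be made $H$-free by deleting $o(n^2)$ edges.
  By Theorem~\ref{thm:stability}, there is a partition $V=V_1\cup\dotsb\cup V_r$ with $e_{F^*}(V_i,V_i)=o(n^2)$ for each $i$.
  Hence $e_F(V_i,V_i)=o(pn^2)$ for each $i$, which shows that $G$ is $H$-stable.
  Further,
  \[
    e(F)\le\sum_{i<j}e_G(V_i,V_j)+o(pn^2)\le(1-1/r+o(1))\,e(G).
  \]
  On the other hand, a random $r$-partition shows that $G$ has an $r$-partite, and thus $H$-free, subgraph with at least $(1-1/r)e(G)$ edges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
  We use the following facts about $\NG(q,t)$, taken with its loops.
  It has $n=q^{t-1}(q-1)$ vertices, it is regular of degree $d=q^{t-1}-1$, and every $t$ of its vertices have at most $(t-1)!$ common neighbours~\cite{AloRonSza99}.
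  Its nontrivial eigenvalues are at most $q^{(t-1)/2}$ in absolute value~\cite{AloRod05, Sza03}.

  Let $G$ be obtained by deleting the loops and let $p\coloneqq d/n=(1+o(1))/q$.
  Then
  \[
    \lambda(G)\le q^{(t-1)/2}+1=O\big(p^{(t+1)/2}n\big).
  \]
  Let $U$ be a set of $i\le t$ vertices with $z$ common neighbours.
  Count the pairs $(x,U')$ in which $U'\subseteq V\setminus U$ has $t-i$ elements and $x$ is a common neighbour of $U\cup U'$.
  This gives
  \[
    z\binom{d-1-i}{t-i}\le(t-1)!\binom{n}{t-i},
  \]
  so $z=O(q^{t-i})=O(p^in)$.
  Thus $G$ is $t$-bounded.
  Let $C$ be the constant from Theorem~\ref{thm:bounded}.
  If $t\ge\max\{2C,C/\eps^2\}$, then $(1+\eps)(1-\eps)t+C\le t$ and $\lambda(G)\le p^Cn$ for all large $q$, so the theorem applies with $\Delta=\lfloor(1-\eps)t\rfloor$.
\end{proof}

\end{document}
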